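\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Trapezoidal Diagrams of Every Edge Density, and Sharp Asymptotics for Prime Catalan Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wettstein counted the trapezoidal diagrams of crossing-free perfect matchings and of triangulations. The second count is a 3-dimensional prime Catalan number, whose size he determined up to a subexponential factor. We determine the $m$-th $d$-dimensional prime Catalan number up to a factor $1+O(2^{-d}/m)$, uniformly in $m$ and in $d\ge3$. This also gives an asymptotic formula for the number of upward triangulations.

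Perfect matchings and triangulations are the sparsest and the densest plane graphs without isolated vertices. We count the diagrams for every number $k$ of edges in between, and obtain one explicit asymptotic formula that holds uniformly for $n/2\le k\le 3n-6$.

We also show that the plane graphs on $n$ points have $\Theta(n^{-4}\gamma_*^n)$ diagrams altogether, where $\gamma_*\approx104.54$.
\end{abstract}

\section{Introduction}

\paragraph{Prime Catalan Numbers.}
A string over the letters $b_1,\dots,b_d$ is a \emph{balanced bracket expression} of size $m$ if each letter occurs $m$ times and no prefix has more copies of $b_{r+1}$ than of $b_r$, for any $r$. It is \emph{prime} if none of its non-empty proper contiguous substrings is again such an expression. Let $C^{(d)}_m$ count all expressions of size $m$, and let $P^{(d)}_m$ count the prime ones. Their generating functions are $C^{(d)}(x)$ and $P^{(d)}(x)$. For $d=3$ the two sequences begin
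\[
 1,1,5,42,462,6006,\dots \qquad\text{and}\qquad 1,1,2,12,107,1178,\dots
\]
The hook-length formula and Stirling's formula give
\[
 C^{(d)}_m\sim \frac{1!\,2!\cdots(d-1)!\,\sqrt d}{(2\pi)^{(d-1)/2}}\;m^{-\nu}\rho^{-m},
 \qquad\text{where }\ \nu:=\frac{d^2-1}{2},\quad \rho:=d^{-d}.
\]

The prime Catalan numbers $P^{(d)}_m$ were introduced by Wettstein \cite{W}. He proved that for $d\ge3$ their $m$-th roots tend to $\gamma_d:=(d/C^{(d)}(\rho))^d$. His numerical data suggested that $m^4\gamma_3^{-m}P^{(3)}_m$ converges, and he left the limit open. We know of no later work on this question. In Section~\ref{sec:prime} we answer it in every dimension, even if $d$ grows with $m$.

\begin{theorem}\label{thm:prime}
Let $\Lambda_d:=1+d\rho\,(C^{(d)})'(\rho)/C^{(d)}(\rho)$. For all $d\ge3$ and $m\ge1$,
\[
 P^{(d)}_m=\frac{C^{(d)}_m}{C^{(d)}(\rho)^{dm}\,\Lambda_d^{\nu}}\,\Bigl(1+O\bigl(2^{-d}/m\bigr)\Bigr),
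\]
with an absolute implied constant. In particular, for fixed $d$,
\[
 P^{(d)}_m=\kappa_d\,m^{-\nu}\gamma_d^m\,\bigl(1+O(1/m)\bigr),\qquad
 \kappa_d:=\frac{1!\,2!\cdots(d-1)!\,\sqrt d}{(2\pi)^{(d-1)/2}\,\Lambda_d^{\nu}}.
\]
\end{theorem}

In dimension three, where $\gamma_3\approx23.45948$, the constant is
\begin{equation}\label{eq:kappa}
 \kappa_3=\frac{\sqrt3}{\pi}\left(\frac{81\sqrt3-40\pi}{80\pi-135\sqrt3}\right)^4\approx0.26944 .
\end{equation}

\paragraph{Trapezoidal Diagrams.}
By a \emph{plane graph} we mean a crossing-free straight-line graph on points with distinct $x$-coordinates, no three of them collinear. From each vertex, extend a vertical ray upwards and another one downwards until they hit an edge. That edge is said to \emph{see} the vertex. The edges and the extensions cut the plane into \emph{trapezoids}. The next definition is that of \cite{W}, applied to arbitrary plane graphs.

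\begin{definition}
The \emph{trapezoidal diagram} of a plane graph consists of the following data, up to a renaming of the vertices.
\begin{itemize}
\item The abstract graph, with all edges directed from left to right.
\item For each edge, the left-to-right sequences of the vertices it sees below and above itself.
\item The two left-to-right sequences of vertices with an unbounded upward, respectively downward, extension.
\end{itemize}
\end{definition}

Let $D_{n,k}$ be the number of diagrams, over all point sets, with $n$ vertices, $k$ edges and no isolated vertex. For $n\ge3$ it vanishes unless both
\[
 i:=3n-6-k\qquad\text{and}\qquad j:=2k-n
\]
are non-negative. Wettstein settled the two extreme cases \cite[Theorems 4 and 5]{W}. For perfect matchings ($j=0$) he showed $D_{2m,m}=C^{(3)}_m$. For triangulations ($i=0$) he showed $D_{n,3n-6}=2P^{(3)}_{n-2}$. The factor $2$ appears because he requires the edge between the first and the last vertex to be at the bottom.

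To describe the whole range we use a parameter $p\in[0,1]$, and we always write $q=1-p$. Put
\begin{equation}\label{eq:g}
 g=g(p):=\frac{3}{2\pi}\int_0^1\frac{(1-u)^3(1+2u)}{1-pqu}\sqrt{\frac{4-u}{u}}\,du ,
\end{equation}
as well as $V_0:=3p+q^2$, $V_1:=3p+q^2g$, $V_2:=3p+2q^2g$, and
\[
 \alpha(p):=q\left(\frac{V_1^3}{27V_0^4}\right)^{1/5},\qquad
 \beta(p):=p\left(\frac{V_1}{3V_0^3}\right)^{1/5}.
\]
Finally, let $\omega(l):=l^le^{-l}/l!$, with the convention $0^0=1$.

\begin{theorem}\label{thm:main}
For $n\ge3$ and $n/2\le k\le3n-6$, the product $\alpha(p)^j\beta(p)^i$ has a unique maximum point $p\in[0,1]$. As $n\to\infty$ we have, uniformly in $k$,
\[
 D_{n,k}=\bigl(1+o(1)\bigr)\,K(p)\,\frac{\omega(i)\,\omega(j)}{n^{7/2}\,\alpha(p)^j\,\beta(p)^i},
\]
where $K$ is the positive continuous function on $[0,1]$ given by \eqref{eq:K}.
\end{theorem}

Matchings correspond to $p=1$, where $\beta^{-5}=27$. Triangulations correspond to $p=0$, where $\alpha^{-5}=\gamma_3$. The polynomial factor has order $n^{-4}$ at these two ends, and order $n^{-9/2}$ when $k/n$ stays away from them.

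Nothing is lost by excluding isolated vertices. By \eqref{eq:isolated} below, exactly $\binom{n+k}{l}D_{n-l,k}$ diagrams with $n$ vertices and $k$ edges have $l$ of them. For the total number we get the following.

\begin{theorem}\label{thm:all}
Let $p_*\in(0,1)$ be the unique solution of $q^3V_1=3p$. The number of trapezoidal diagrams of all plane graphs on $n$ points is asymptotic to $K_*n^{-4}\gamma_*^n$, where $K_*>0$ is a constant and $\gamma_*=p_*^{-3}\approx104.54$.
\end{theorem}

An \emph{upward triangulation} is a directed maximal planar graph that has a crossing-free drawing in which all edges go monotonically upwards. Their number $N_n$ lies between $P^{(3)}_{n-2}/2$ and $P^{(3)}_{n-2}$ by \cite[Corollary 6]{W}. The lower bound is asymptotically exact.

\begin{corollary}\label{cor:upward}
We have $N_n=\dfrac{\kappa_3}{2\gamma_3^2}\,n^{-4}\gamma_3^n\,\bigl(1+O(1/n)\bigr)$.
\end{corollary}

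\paragraph{Bipolar Orientations.}
The string encoding of \cite{W} applies to any plane graph, but its code words were characterized only for matchings and triangulations. In Section~\ref{sec:encoding} we instead turn the trapezoids into the arcs of a plane bipolar orientation. For matchings this produces the product-coproduct prographs of Borie \cite{Bo}. The connection between $C^{(3)}_m$ and bipolar triangulations with multiple edges goes back to Tutte; see \cite[Corollary 7]{KMSW} and \cite{BF}. Bousquet-M\'elou, Fusy and Raschel \cite{BFR} count bipolar orientations with prescribed face degrees, exactly and asymptotically.

Our orientations obey a constraint of another kind, because plane graphs have no multiple edges. We handle it by a substitution modeled on \cite[Lemma 14]{W}. In Section~\ref{sec:asymptotics} we invert this substitution along a whole curve of singularities, including its two endpoints.

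\section{Encoding Diagrams by Orientations}\label{sec:encoding}

A \emph{plane bipolar orientation} is an acyclic directed multigraph, embedded in the plane, with a single source and a single sink. These two \emph{poles} are distinct and lie on the outer face. We call its edges \emph{arcs}. The following facts are standard \cite{DT,FPS}. At any other vertex the incoming and the outgoing arcs form two intervals. Every face is bounded by two directed paths with common ends, its source and its sink. The embedding can be drawn with $x$-monotone arcs that point to the right.

Two inner faces are \emph{parallel} if they have the same source and the same sink. An orientation without parallel faces is \emph{reduced}. We need two known results.

\begin{theorem}[Baxter \cite{Ba}; see also \cite{FPS}]\label{thm:baxter}
The number of plane bipolar orientations with $h$ non-pole vertices and $l$ inner faces is
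$\Theta_{h,l}=\det\bigl[\binom{h+l}{l-r+s}\bigr]_{1\le r,s\le3}$.
\end{theorem}

\begin{theorem}[Pach and T\'oth \cite{PT}]\label{thm:PT}
If a simple graph is drawn without crossings and with $x$-monotone edges, then it has a crossing-free straight-line drawing in which all vertices keep their $x$-coordinates.
\end{theorem}

\begin{lemma}\label{lem:bijection}
For $n\ge2$, the diagrams of plane graphs with $n$ vertices and $k$ edges are in bijection with the reduced plane bipolar orientations with $n$ vertices and $k$ inner faces.
\end{lemma}

\begin{proof}
We describe the map and show that it is injective. Then we show that it is onto.

\paragraph{From diagrams to orientations.}
Let $G$ be a plane graph. Every trapezoid except the leftmost and the rightmost one has exactly one vertex on its left side and exactly one on its right side. Join these two by an $x$-monotone arc inside the trapezoid. Only the first vertex gets no incoming arc and only the last gets no outgoing arc. So the arcs form a plane bipolar orientation $O_G$.

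On a vertical line between the poles that avoids the vertices, arcs and edges alternate, with an arc at both ends. Hence the inner faces of $O_G$ correspond to the edges of $G$. The two paths around the face of an edge $uv$ lead from $u$ to $v$ through the vertices that $uv$ sees below and above. The two paths around the outer face list the vertices with unbounded extensions. Thus $O_G$ is reduced, and it determines the diagram.

Conversely, the diagram gives the vertex sequences of all face boundaries. This determines how the faces are glued, unless two arcs have the same ends $u$ and $v$. In that case, the edge directly below the upper arc starts at $u$ and ends at $v$, and so does the edge directly above the lower arc. As $G$ is simple, there are just two such arcs, and they form the boundary of the face of $uv$. So the gluing is again determined.

\paragraph{From orientations to diagrams.}
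Draw a reduced orientation $O$ with $x$-monotone arcs and distinct $x$-coordinates. In each inner face, draw an $x$-monotone edge from its source to its sink. These edges form a simple graph $G$, and the construction above, applied to this curved drawing, gives back $O$. It remains to straighten $G$ without changing its diagram.

Enclose $G$ in a quadrilateral with $x$-monotone sides whose leftmost and rightmost corners $s,t$ are opposite, and draw an edge $st$ outside. Inside, add $x$-monotone edges between non-adjacent vertices for as long as this is possible without crossings. Now every vertex other than $t$ has an edge to the right, since otherwise one could be added through the next trapezoid. The same holds to the left. Hence each inner face is the region between two $x$-monotone paths. If it had four vertices $v_1,\dots,v_4$ in cyclic order, then by planarity one of $v_1v_3$ and $v_2v_4$ would be missing, and could be added. So we have a triangulation.

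Straighten it by Theorem~\ref{thm:PT}. It is 3-connected, so it keeps its faces. The outer face contains $s$ and $t$, and is therefore one of the two faces at $st$. Delete $st$ and, if necessary, reflect in a horizontal line. Then every inner face has the same lower and upper boundary as before. Each vertical line therefore meets the same edges and vertices in the same order, and the diagram of $G$ is unchanged. A small perturbation removes collinear triples.
\end{proof}

Let $B(x,y)=\sum\Theta_{h,l}x^hy^l$, and let $S(x,y)$ be the corresponding series for reduced orientations.

\begin{lemma}\label{lem:subst}
We have $B(x,y)=S\bigl(x,\;y+y^2B(x,y)\bigr)$.
\end{lemma}

\begin{proof}
The \emph{lens} of a class of parallel faces is the region from the lower boundary of its lowest face to the upper boundary of its highest face. It is either a single face, or it consists of two faces with a plane bipolar orientation between them. These possibilities are counted by $y+y^2B$.

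A face that lies in a lens but belongs to another class has its source or its sink in the interior of that lens. So its own lens is contained in the first one. If the interior of one lens meets the boundary of another, then it contains one of the two extreme faces of the other. Hence any two lenses are nested or have disjoint interiors.

Replacing each maximal lens by one face gives a reduced orientation. Conversely, if we fill the inner faces of a reduced orientation with arbitrary lenses, then these become the maximal lenses.
\end{proof}

It is convenient to give $O_G$ two dangling arcs for the leftmost and the rightmost trapezoid. By Euler's formula there are then $n+k+1$ arcs, one for each trapezoid. An isolated vertex of $G$ is just a vertex that subdivides an arc. Let $D(X,Z)=\sum D_{n,k}X^nZ^k$, where $D_{0,0}=1$. Then the generating function of all diagrams is
\begin{equation}\label{eq:isolated}
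 1+x+x^2S(x,z)=\frac1{1-x}\,D\Bigl(\frac{x}{1-x},\frac{z}{1-x}\Bigr).
\end{equation}

Now let $\chi$ be the trace of a Haar-distributed matrix $U\in SU(3)$, and put
\[
 H(a,b):=\E\,\frac1{1-a\chi-b\bar\chi}.
\]
The moment $\E\chi^r\bar\chi^s$ is the dimension of a space of invariants, and it vanishes unless $r\equiv s\pmod3$. So $H$ is a power series in $a^3$, $b^3$ and $ab$ with non-negative coefficients. By Schur--Weyl duality, $H(a,0)=H(0,a)=C^{(3)}(a^3)$.

\begin{lemma}\label{lem:gf}
In $H$, substitute $a^3=X^2w(1+w)^2$, $b^3=Xw^2(1+w)$ and $ab=Xw(1+w)$. Then $J:=(H-1)/(1+w)$ is a power series in $X,w$ with non-negative coefficients, and
\begin{equation}\label{eq:gf}
 D(X,Z)=1+\frac{X^2\bigl(Z+(1+2w)J\bigr)}{(1+X)^2}
 \quad\text{for}\quad Z=w+w^2J=\frac{w(1+wH)}{1+w}.
\end{equation}
If $H$ converges at some $a,b>0$, then \eqref{eq:gf} holds numerically, with $D$ convergent, at $w=b^2/a$ and $X=a^3/(b(a+b^2))$.
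\end{lemma}

\begin{proof}
By the dual Cauchy identity for Schur functions,
\[
 \det(\xi+\eta U)^N=\sum_\lambda \xi^{3N-|\lambda|}\eta^{|\lambda|}s_{\lambda'}(1^N)\,s_\lambda(U).
\]
The mean of $s_\lambda(U)$ is $1$ if $\lambda=(l,l,l)$ for some $l$, and $0$ otherwise. For $\lambda=(l,l,l)$ the dual Jacobi--Trudi identity gives $s_{\lambda'}(1^N)=\Theta_{N-l,l}$. We sum over $N$ and use $\det(\xi+\eta U)=\xi^3+\xi^2\eta\chi+\xi\eta^2\bar\chi+\eta^3$. With $x=\xi^3$ and $y=\eta^3$ this gives
\[
 B(x,y)=\frac1{1-x-y}\,H\Bigl(\frac{\xi^2\eta}{1-x-y},\frac{\xi\eta^2}{1-x-y}\Bigr).
\]
Put $x=X/(1+X)$ and $y=w/((1+X)(1+w))$. Then the arguments of $H$ are the stated ones, $B=(1+X)(1+w)H$, and $y+y^2B=(1-x)Z$. Lemma~\ref{lem:subst} and \eqref{eq:isolated} give $D=1-x^2+x^2(1+w)H$, which is \eqref{eq:gf}. After multiplication by $(1+X)^2$, all series involved have non-negative coefficients. This proves the last claim.
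\end{proof}

Lemma~\ref{lem:gf} determines all the numbers $D_{n,k}$. The series begins
\[
 1+X^2Z+X^3(5Z^2+2Z^3)+X^4(5Z^2+45Z^3+52Z^4+23Z^5+4Z^6)+\cdots.
\]
We close this section by deducing Corollary~\ref{cor:upward} from Theorem~\ref{thm:prime}.

\begin{proof}[Proof of Corollary~\ref{cor:upward}]
Let $n\ge4$. An upward triangulation has one source $s$ and one sink $t$, and they are adjacent. As observed in \cite{W}, it accounts for two of the $P^{(3)}_{n-2}$ diagrams with $st$ at the bottom, unless it has an automorphism that reverses the orientation of the sphere. It suffices to show that this exception is exponentially rare.

Such an automorphism fixes the edge $st$, so it is a reflection. It cannot reverse an edge. Hence its axis crosses no edge and no face, and is a cycle through $st$. This cycle has no chord, because the mirror image of a chord would be a second edge with the same ends. At each vertex of the axis other than $s$ and $t$, the intervals of incoming and of outgoing edges are both preserved. So the axis consists of $st$ and another directed path from $s$ to $t$.

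Suppose that $h_r$ symmetric triangulations have an axis of length $r$. Gluing a half of one of them to a half of another gives an embedded upward triangulation on $n$ vertices. Both halves can be recovered from its diagram and the vertex set of the axis. Thus $h_r^2\le2^nP^{(3)}_{n-2}$, and $\sum_rh_r=O(7^n)$.
\end{proof}

\section{Asymptotic Number of Diagrams}\label{sec:asymptotics}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:all}. We use singularity analysis in the following form, where $\I$ denotes the imaginary unit throughout.

\begin{theorem}[Flajolet and Odlyzko \cite{FO}]\label{thm:transfer}
Let $f$ be holomorphic for $|t|<1+\epsilon$, $t\neq1$, $|\arg(1-t)|<\pi/2+\epsilon$. Suppose that in this domain it differs from a cubic polynomial by $c\,(1-t)^3\log(1-t)+O(|1-t|^{7/2})$. Then $[t^N]f=6cN^{-4}+O(N^{-9/2})$. The conclusion is uniform over any family in which the hypotheses hold uniformly.
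\end{theorem}

We first study $H$ near the segment $a,b\ge0$, $a+b=1/3$. We use coordinates $(\delta,p)$ given by
\[
 a=\frac{p}{3(1+\delta)},\qquad b=\frac{q}{3(1+\delta)}.
\]

\begin{lemma}\label{lem:H}
Let $A=9\sqrt3/(2\pi)$. For $p$ in a complex neighborhood of $[0,1]$ and small $\delta$ with $|\arg\delta|<3\pi/4$, the function $H$ is holomorphic and
\[
 H=H_0(\delta,p)+A\,\delta^3\log\delta+O(|\delta|^{7/2}).
\]
Here $H_0$ is holomorphic also at $\delta=0$, where $H_0=g$ and $\partial_\delta H_0=g-g_2$, with
\begin{equation}\label{eq:g2}
 g_2=g_2(p):=\frac9{2\pi}\int_0^1\frac{(1-u)^3(2-u+2pqu)}{(1-pqu)^2\sqrt{u(4-u)}}\,du .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta=27-18|\chi|^2+8\re\chi^3-|\chi|^4$. This is the squared modulus of the Vandermonde determinant of the eigenvalues of $U$. The map from two eigenangles to $\chi$ is six-to-one and has Jacobian $\sqrt\Delta/2$. So Weyl's integration formula shows that $\chi$ has density $\sqrt\Delta/(2\pi^2)$ on the deltoid $\Delta\ge0$, as is well known \cite{Ka}.

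Write $\chi=3-r+\I r\eta$. Then $\Delta=r^2Q$, where
\[
 Q=-(1+\eta^2)^2r^2+(4+36\eta^2)r-108\eta^2
  =\frac{4(1-3\eta^2)^3}{(1+\eta^2)^2}-(1+\eta^2)^2(r-r_0)^2
\]
and $r_0=2(1+9\eta^2)/(1+\eta^2)^2$. The pair $(r,\eta)$ has density $r^2\sqrt Q/(2\pi^2)$. From $Q\ge0$ we get
\begin{equation}\label{eq:eta}
 |\eta|\le1/\sqrt3\qquad\text{and}\qquad\eta^2=O(r).
\end{equation}
Hence $Q=4r-108\eta^2+O(r^2)$, and $r$ has density $r^3/(6\sqrt3\pi)+O(r^4)$.

We have $H=(1+\delta)\,\E(\delta+\ell)^{-1}$ with $\ell=\frac r3(1+\I(q-p)\eta)$. For $p$ close to $[0,1]$, \eqref{eq:eta} gives $|\arg\ell|\le\pi/5$. So $|\delta+\ell|$ has order $|\delta|+r$, which proves holomorphy. Since $\ell=r/3+O(r^{3/2})$, we also get
\[
 \partial_\delta^4\,\E\frac1{\delta+\ell}
 =\frac{24}{6\sqrt3\pi}\int_0^\infty\frac{r^3\,dr}{(\delta+r/3)^5}+O(|\delta|^{-1/2})
 =\frac{6A}{\delta}+O(|\delta|^{-1/2}).
\]
Four integrations give the expansion.

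It remains to show that $\E\ell^{-1}=g$ and $\E\ell^{-2}=g_2$. The integrals over $r$ are semicircle integrals, and they leave
\begin{align*}
 \E\ell^{-1}&=\frac3\pi\int_{-1/\sqrt3}^{1/\sqrt3}\Bigl(\frac{1-3\eta^2}{1+\eta^2}\Bigr)^3\frac{r_0\,d\eta}{1+\I(q-p)\eta},\\
 \E\ell^{-2}&=\frac9\pi\int_{-1/\sqrt3}^{1/\sqrt3}\Bigl(\frac{1-3\eta^2}{1+\eta^2}\Bigr)^3\frac{d\eta}{(1+\I(q-p)\eta)^2}.
\end{align*}
Pairing $\eta$ with $-\eta$ and substituting $\eta^2=u/(4-u)$ gives \eqref{eq:g} and \eqref{eq:g2}.
\end{proof}

For $p=0$, the substitution $u=2-2\cos\theta$ turns both integrands into trigonometric polynomials. As $H(0,b)=C^{(3)}(b^3)$, we find
\begin{equation}\label{eq:values}
\begin{gathered}
 C^{(3)}(1/27)=g(0)=\frac{729\sqrt3}{40\pi}-9<1.048,\\
 g_2(0)=18-\frac{243\sqrt3}{8\pi},\qquad \Lambda_3=\frac{g_2(0)}{g(0)}<1.2 .
\end{gathered}
\end{equation}
This proves \eqref{eq:kappa}.

To treat both ends of the range together, we substitute $X=\beta^3/\alpha$ and $Z=\alpha^2/\beta$, and consider the power series
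\[
 F(\alpha,\beta):=\sum_{n\ge3,\;k}D_{n,k}\,\alpha^j\beta^i=\frac{D(X,Z)-1-X^2Z}{\beta^6}.
\]
By Lemma~\ref{lem:H} and monotone convergence, $H$ converges for $a,b>0$ with $a+b\le1/3$. For these values Lemma~\ref{lem:gf} reads
\begin{equation}\label{eq:param}
\begin{gathered}
 \alpha=b\,\frac{(a+b^2H)^{3/5}}{(a+b^2)^{4/5}},\qquad
 \beta=a\,\frac{(a+b^2H)^{1/5}}{(a+b^2)^{3/5}},\\
 F=\frac1{(\alpha+\beta^3)^2}\Bigl(\frac{a+2b^2}{a+b^2}\,(H-1)-2\alpha\beta^2-\beta^5\Bigr).
\end{gathered}
\end{equation}
At $\delta=0$ we obtain the functions $\alpha(p)$ and $\beta(p)$ of the introduction. We call the curve they trace the \emph{critical curve}. On it,
\[
 w=\frac{q^2}{3p},\qquad X(p)=\frac{p^3}{1-p^3},\qquad Z(p)=\frac{w(1+wg)}{1+w}=\frac{q^2V_1}{3pV_0}.
\]
Clearly $X'>0$. We have $g\ge1$, and $|g'|\le4g/3$ by \eqref{eq:g}. Hence $Z'/Z\le w'/w+4/3<0$. At $\delta=0$, Lemma~\ref{lem:H} also gives
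\begin{equation}\label{eq:normal}
 \partial_\delta\log X=-\frac{3p}{V_0},\qquad
 \partial_\delta\log Z=-\frac{3p}{V_0}-\frac{q^2g_2}{V_1}.
\end{equation}
Both are negative for $0<p<1$, since $H$ decreases with $\delta$ and so $g_2\ge g$.

\begin{lemma}\label{lem:local}
Near any point of the critical curve, the endpoints included, replacing $H$ by $H_0$ in \eqref{eq:param} gives a biholomorphic map $(\delta,p)\mapsto(\alpha,\beta)$. Denote its inverse by $(\hat\delta,\hat p)$. Then $F$ continues locally to $|\arg\hat\delta|<2\pi/3$, and there
\[
 F=F_0+\mathcal A(\hat p)\,\hat\delta^3\log\hat\delta+O(|\hat\delta|^{7/2}).
\]
Here $F_0$ and $\mathcal A$ are holomorphic in a full neighborhood, and $\mathcal A>0$ on $[0,1]$.
\end{lemma}

\begin{proof}
For $0<p<1$, let $\Lambda(p)$ be the value of $\partial\log Z/\partial\log w$ on the critical curve, with $X$ held fixed. Since $J$ has non-negative coefficients, $\Lambda\ge1$. From $X(1+w)=a^2/b$ and $w=b^2/a$ we get, at $\delta=0$,
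\begin{equation}\label{eq:jac}
 \Bigl|\frac{\partial(\log X,\log Z)}{\partial(\delta,p)}\Bigr|=\frac{3\Lambda}{pq},\qquad
 \Bigl|\frac{\partial(\alpha,\beta)}{\partial(\delta,p)}\Bigr|=\frac{3\Lambda}{5}\cdot\frac{\alpha\beta}{pq}.
\end{equation}
The second Jacobian is continuous on $[0,1]$, and so is the positive function $\alpha\beta/(pq)$. Hence this Jacobian does not vanish on $[0,1]$, and $\Lambda$ extends continuously to the endpoints. This proves the first claim.

Now replace $H$ by $H_0+\varepsilon$ in \eqref{eq:param}, with a new variable $\varepsilon$. By the implicit function theorem, $\delta$, $p$ and $F$ become holomorphic functions of $(\alpha,\beta,\varepsilon)$, with $(\delta,p)=(\hat\delta,\hat p)+O(\varepsilon)$. We must solve $\varepsilon=(H-H_0)(\delta,p)$. If $|\arg\hat\delta|<2\pi/3$ and $|\varepsilon|\le|\hat\delta|^2$, then the right side is holomorphic and equals $A\hat\delta^3\log\hat\delta+O(|\hat\delta|^{7/2})$. By Rouch\'e's theorem there is a unique solution in this disc, and it depends holomorphically on $(\alpha,\beta)$.

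For positive $\alpha$, $\beta$ and $\hat\delta$ the solution is real and has $a,b,\delta>0$. So at these points we recover the value of the series $F$, and we have found a continuation of it. The expansion follows, with $\mathcal A=A\,\partial_\varepsilon F$.

To compute this derivative for $0<p<1$, hold $X$ and $Z$ fixed in \eqref{eq:gf}. Then
\[
 \frac{\partial\log w}{\partial\varepsilon}=-\frac{w}{(1+wg)\Lambda},\qquad
 \frac{\partial}{\partial\log w}\,\frac{(1+2w)(Z-w)}{w^2}=-\frac{1+2wg}{w}.
\]
Since $X/(1+X)=p^3$, we obtain
\begin{equation}\label{eq:amp}
 \mathcal A(p)=A\,\Bigl(\frac p\beta\Bigr)^6\frac{V_2}{V_1\Lambda}.
\end{equation}
This extends to a positive function on $[0,1]$.
\end{proof}

Next we exclude other dominant singularities. Away from the endpoints, a combinatorial decomposition does this.

\begin{lemma}\label{lem:loose}
Let $0<p<1$. There is a constant $c>0$, locally uniform in $p$, with the following property. The series $D$ continues to all $(X,Z)$ with
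\[
 |X|\le X(p)\,e^{c\vartheta^2},\qquad|Z|\le Z(p)\,e^{c\vartheta^2},\qquad
 \text{where }\vartheta^2=(\arg X)^2+(\arg Z)^2
\]
and arguments are taken in $[-\pi,\pi]$. The continuation is a uniform limit of holomorphic functions and is bounded by $D(X(p),Z(p))$.
\end{lemma}

\begin{proof}
Call a component of a diagram \emph{loose} if it is an $x$-monotone path with one or two edges, none of which sees a vertex. In the orientation, it is a chain of one or two double arcs that has been inserted into an arc. We call these two or four arcs its \emph{inner} arcs.

Delete all loose components of a diagram at once. The original diagram is recovered from the remaining one by inserting a sequence of loose components into each arc. These sequences are arbitrary, with one exception: each loose component of the remaining diagram must receive a non-empty sequence in at least one inner arc. Hence, with $W=1/(1-X^2Z-X^3Z^2)$,
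\begin{equation}\label{eq:loose}
 D(X,Z)=\sum X^nZ^k\,W^{n+k+1-2s_1-4s_2}\,(W^2-1)^{s_1}(W^4-1)^{s_2}.
\end{equation}
The sum is over all diagrams without isolated vertices, and $s_r$ counts their loose components with $r$ edges. Since $3s_1+5s_2\le n+k$, the exponent of $W$ is at least $(n+k)/5$.

At $(X(p),Z(p))$ the series $D$ converges. So the series $W$ converges there too, say to $W_0$, and so does \eqref{eq:loose}. The vectors $(2,1)$ and $(3,2)$ form a basis of $\mathbb Z^2$. Therefore one of $X^2Z$ and $X^3Z^2$ has an argument of modulus at least $\vartheta/6$. For small $c$, looking at $\re(1/W)$ now gives $|W|\le W_0e^{-c'\vartheta^2}$, with $c'>0$ independent of $c$.

The series $X$, $Z$, $W^2-1$ and $W^4-1$ have non-negative coefficients. Their moduli thus exceed their values at $(X(p),Z(p))$ by at most a factor $e^{O(c\vartheta^2)}$. So if $c$ is small enough, every term of \eqref{eq:loose} is bounded by its value at $(X(p),Z(p))$.
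\end{proof}

We extract coefficients in one of two charts. In both of them $\alpha^j\beta^i=t^Nv^l$, and $f$ is a power series in $t$ and $v$.
\[
\begin{array}{ccccccc}
\toprule
 \text{chart}&p&t&v&N&l&f\\
\midrule
 \text{dense}&[0,1)&\alpha^5=XZ^3&\beta/\alpha^2=1/Z&n-\frac{12}5&i&t^{12/5}F\\[3pt]
 \text{sparse}&(0,1]&\beta^5=X^2Z&\alpha/\beta^3=1/X&k-\frac65&j&t^{6/5}F\\
\bottomrule
\end{array}
\]
In each chart $v'(p)\ne0$, and $v$ runs through $[0,\infty)$. So the critical curve is the graph of a positive analytic function $t=R(v)$, and $f$ converges for $|t|<R(|v|)$. Moreover,
\[
 \frac{5\alpha'}{\alpha}(0)=-15+\frac{9+3g'(0)}{g(0)}\le-2\qquad\text{and}\qquad\frac{5\beta'}{\beta}(1)=3,
\]
so that $R'(0)<0$ in both charts.

\begin{lemma}\label{lem:unique}
In either chart, and for every $v_0\ge0$, the series $f$ continues holomorphically to each point $(t,v_0)$ with $|t|=R(v_0)$ and $t\ne R(v_0)$.
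\end{lemma}

\begin{proof}
For $v_0>0$ this follows from Lemma~\ref{lem:loose}. Let $v_0=0$, and write $t=R(0)\tau^3$ with $0<|\tau|\le1$, $|\arg\tau|\le\pi/3$ and $\tau\neq1$. We claim that
\begin{equation}\label{eq:triangle}
 |1-\tau\zeta|\ge|1-\tau|/2\qquad\text{for }\zeta\in\{\chi/3,\bar\chi/3\}.
\end{equation}
By symmetry we may assume $\arg\tau\le0$. Then $\arg(1/\tau-1)\in[0,2\pi/3]$, and so $\re\bigl((1/\tau-1)e^{-\I\pi/3}\bigr)\ge|1/\tau-1|/2$. On the other hand, $\re\bigl((\zeta-1)e^{-\I\pi/3}\bigr)\le0$ by \eqref{eq:eta}. Subtracting gives the claim. Note also that, by \eqref{eq:param}, $t$, $v$ and $f$ are rational functions of $a$, $b$ and $H$.

In the sparse chart, consider the point $(a,b)=(\tau/3,0)$. By \eqref{eq:triangle}, $H$ is holomorphic there. On the line $b=0$ we have $t=a^3$, $v=0$ and $\partial_bv=a^{-2}$. So the map $(a,b)\mapsto(t,v)$ is locally invertible.

In the dense chart, we use the identity $C(x)=P(xC(x)^3)$ of \cite[Lemma 14]{W}, where $d=3$. It gives $P(R(0))=g(0)$. The series $\phi(\tau)=P(R(0)\tau^3)/g(0)$ has non-negative coefficients, with $\phi(1)=1$ and $\phi'(1)=1-1/\Lambda_3<1/5$ by \eqref{eq:values}. Hence $|\phi(\tau)-1|\le|\tau-1|/5$. In particular $\phi(\tau)\ne0$, and $\phi(\tau)\ne\tau\bar\chi/3$ by \eqref{eq:triangle}. So $H$ is holomorphic at the point $(a,b)=(0,\tau/(3\phi(\tau)))$.

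At this point $3bH(0,b)=g(0)\tau$. Indeed, this holds for small $\tau$ by the identity just quoted, and then for all $\tau$ by continuation. Since $b$ is continuously differentiable in $\tau$ up to $|\tau|=1$, it follows that $\partial_b(bH)\ne0$. On the line $a=0$ we have $t=(bH)^3$, $v=0$ and $\partial_av=1/(b^2H)$. So again $(a,b)\mapsto(t,v)$ is locally invertible.

In both charts the local inverses give holomorphic germs at $(t,0)$, which continue each other as $\tau$ varies. For small positive $\tau$ and $v$ they agree with $f$, by \eqref{eq:param}. Hence they continue $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a chart and write $F=\sum_Nf_N(v)t^N$, so that $D_{n,k}=[v^l]f_N$.

\paragraph{The first variable.}
Near the critical curve, $\hat\delta=\lambda(v)(1-t/R(v))+O(|1-t/R(v)|^2)$ with $\lambda\ne0$. From \eqref{eq:normal} and $X'>0>Z'$ we see that $\lambda(v)>0$ for $v>0$, and hence also for $v=0$.

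Let $v_0\ge0$. By Lemmas~\ref{lem:local} and~\ref{lem:unique} and compactness, the functions $t\mapsto f(R(v)t,v)$ satisfy the hypotheses of Theorem~\ref{thm:transfer} uniformly for $v$ in a complex neighborhood of $v_0$. Thus, uniformly there,
\begin{equation}\label{eq:quasi}
 f_N(v)=\bigl(1+o(1)\bigr)\,6\mathcal A\,\lambda^3\,N^{-4}R(v)^{-N}.
\end{equation}
Lemma~\ref{lem:loose} and Cauchy's estimate further give, locally uniformly in $v>0$,
\begin{equation}\label{eq:minor}
 f_N(ve^{\I\theta})=O\bigl(R(v)^{-N}e^{-cN\theta^2}\bigr)\qquad\text{for }|\theta|\le\pi .
\end{equation}

\paragraph{The saddle point.}
Put $\mu(v)=-vR'(v)/R(v)$ and $\sigma^2(v)=v\mu'(v)$. Comparing \eqref{eq:quasi} with \eqref{eq:minor} shows that $|R(ve^{\I\theta})|\ge R(v)e^{c\theta^2}$ for small $\theta$. So $\sigma^2(v)>0$ for $v>0$. As $R'(0)<0$, the ratio $\mu/\sigma^2$ extends continuously to $v=0$, with value $1$.

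It follows that $R$ is decreasing and that $\log(R(v)^Nv^l)$ is strictly concave in $\log v$. If $i,j>0$, then $\alpha^j\beta^i$ vanishes at both ends of $[0,1]$, so it has a unique maximum in between. If $i=0$ or $j=0$, the unique maximum is at $p=0$ or $p=1$, respectively. From now on $p$ is the maximum point. We use the dense chart if $p\le1/2$ and the sparse chart otherwise. Then $v=v(p)$ is bounded, and $l=N\mu(v)$.

\paragraph{The second variable.}
We claim that
\begin{equation}\label{eq:llt}
 D_{n,k}\sim6\mathcal A\,\lambda^3N^{-4}\sqrt{\mu/\sigma^2}\;\omega(l)\,R(v)^{-N}v^{-l}
\end{equation}
uniformly in $k$. It suffices to check this along sequences that use one chart, for which $v\to v_0$, and for which $l$ is constant or tends to infinity. If $l=0$, then \eqref{eq:llt} is \eqref{eq:quasi} at $v=0$. Otherwise we apply Cauchy's formula on the circle of radius $v$. Where \eqref{eq:quasi} holds, the integrand is governed by $e^{\Phi(\theta)}$, with
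\[
 \Phi(\theta)=N\log\frac{R(v)}{R(ve^{\I\theta})}-\I l\theta=-\tfrac12N\sigma^2\theta^2+O(l|\theta|^3).
\]

If $v_0>0$, then by \eqref{eq:minor} only a small neighborhood of $\theta=0$ matters. Laplace's method gives the factor $(2\pi N\sigma^2)^{-1/2}\sim\omega(l)\sqrt{\mu/\sigma^2}$.

If $v_0=0$, then \eqref{eq:quasi} holds on the entire circle. Write $-\log R(v)=\sum c_rv^r$, with real $c_r$ and $c_1>0$, so that $l\sim Nc_1v$. From $1-\cos r\theta\le r^2(1-\cos\theta)$ we eventually get $\re\Phi\le-l(1-\cos\theta)/2$. So for $l\to\infty$ Laplace's method applies as before. For constant $l$, the function $\Phi$ tends uniformly to $l(e^{\I\theta}-1-\I\theta)$, and the mean of $e^\Phi$ over the circle tends to $\omega(l)$. This proves \eqref{eq:llt}.

\paragraph{The constant.}
Let $\varkappa(p):=-(X'/X)/(Z'/Z)$. Then $\mu=3-\varkappa$ in the dense chart and $\mu=2-1/\varkappa$ in the sparse chart. So $\varkappa$ decreases strictly from $3$ to $1/2$, and $k/n=\varkappa(p)+O(1/n)$.

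Let $l'$ be the other one of the two indices $i,j$. On the half of $[0,1]$ where the chart is used, $N/n$ and $l'/n$ are asymptotic to positive continuous functions of $p$. Since $\omega(l')\sim(2\pi l')^{-1/2}$, formula \eqref{eq:llt} takes the form stated in the theorem, with $K$ positive and continuous on each half.

It remains to identify $K$ for $0<p<1$. The change from $(\log X,\log Z)$ to $(\log t,\log v)$ is unimodular, and $1/\lambda=-\partial_\delta\log t-\mu\,\partial_\delta\log v$. So \eqref{eq:jac}, \eqref{eq:normal} and the formulas for $\mu$ give, in both charts,
\[
 \frac{|v'/v|}{\lambda}=\frac{3\Lambda}{pq},\qquad
 \frac N\lambda\sim n\Bigl(\frac{3p(1+\varkappa)}{V_0}+\frac{\varkappa q^2g_2}{V_1}\Bigr),\qquad
 N\sigma^2\Bigl(\frac{v'}v\Bigr)^2\sim n\varkappa'\frac{Z'}Z .
\]
We insert these and \eqref{eq:amp} into \eqref{eq:llt}. The factor $\Lambda$ cancels, and we obtain
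\begin{equation}\label{eq:K}
\begin{split}
 K(p)=\frac{81\sqrt3}{\pi}\,\frac{V_2}{V_1}\Bigl(\frac p\beta\Bigr)^6
 &\Bigl(\frac{3p(1+\varkappa)}{V_0}+\frac{\varkappa q^2g_2}{V_1}\Bigr)^{-4}\\
 &\times\Bigl(\frac{2\pi(3-\varkappa)(2\varkappa-1)}{p^2q^2\,\varkappa'\,Z'/Z}\Bigr)^{1/2}.
\end{split}
\end{equation}
At $p=0$ and $p=1$ the last factor has the limits $\sqrt{10\pi}$ and $\sqrt{5\pi}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{eq:isolated}, the generating function is $D(X,Z)/(1-x)$ with $X=x/(1-x)$ and $Z=1/(1-x)$. The equation $q^3V_1=3p$ says that $Z(p)=1+X(p)$. It has exactly one solution, because $Z(p)$ decreases from $\infty$ to $0$ while $X(p)$ increases.

Let $x_*=p_*^3$. If $|x|\le x_*$ and $x\ne x_*$, then $|1-x|>1-x_*$. So $|X|<X(p_*)$ and $|Z|<Z(p_*)$, and the generating function is holomorphic at $x$. Since $\lambda>0$ in both charts, $\hat\delta$ has negative partial derivatives in $X$ and in $Z$. Hence $\hat\delta\sim\lambda_*(1-x/x_*)$ near $x_*$, with $\lambda_*>0$. Now apply Lemma~\ref{lem:local} and Theorem~\ref{thm:transfer}. Numerically, $p_*\approx0.212275$.
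\end{proof}

\section{Prime Catalan Numbers in All Dimensions}\label{sec:prime}

We now prove Theorem~\ref{thm:prime}. We drop the superscripts $(d)$ and put $c(t)=C(\rho t)$. All implied constants in this section are absolute. Our starting point is Wettstein's formula \cite[Lemma 15]{W}, which reads
\begin{equation}\label{eq:lagrange}
 P_m\rho^m=\frac1{1-dm}\,[t^m]\,c(t)^{1-dm}.
\end{equation}

We also use an observation of G\'orska and Penson \cite{GP}. The hook-length formula says that $C_m\rho^m=M(m)$, where
\[
 M(s):=\prod_{r=1}^d\frac{\Gamma(r)\,\Gamma(s+r/d)}{\Gamma(r/d)\,\Gamma(s+r)}=\E\,\xi^s .
\]
Here $\xi\in(0,1)$ is a product of independent beta variables with parameters $(r/d,\,r-r/d)$. So $c(t)=\E(1-t\xi)^{-1}$ is holomorphic outside the cut $[1,\infty)$.

\begin{lemma}\label{lem:estimates}
Let $d\ge3$ and $\eta=d^{(1-d)/2}$.
\begin{enumerate}
\item[(a)] For real $u,u'\ge1$ we have $M(u')/M(u)=(u/u')^\nu\exp\bigl(O(d^3|1/u-1/u'|)\bigr)$.
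\item[(b)] For $|t-1|\le1/2$ off the cut, $c'(t)$ and $c''(t)$ are $O(\eta)$.
\item[(c)] We have $d(c(1)-1)\le0.144$ and $\Lambda_d\le1.2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From $(\log\Gamma)''(x)=1/x+O(1/x^2)$ we get
\[
 -(\log M)'(u)=\sum_{r=1}^d\int_{r/d}^r(\log\Gamma)''(u+x)\,dx=\frac\nu u+O\Bigl(\frac{d^3}{u^2}\Bigr),
\]
and we integrate from $u$ to $u'$.

(b) On the line $\re s=1/2$ we have $M(s)=O(\eta|s|^{-4})$. For $d=3,4$ this is Stirling's formula, as $\nu\ge4$. For $d\ge5$, the last factor of $M(s)$ equals $\prod_{r=1}^{d-1}r/(s+r)$, whose modulus is at most $24|s|^{-4}$. Each other factor has modulus at most $d^{-1/2}$, because its beta variable has mean $1/d$.

Mellin inversion of $1/(1-t\xi)$ gives, off the non-negative real axis,
\[
 c(t)=1-\frac1{2\I}\int_{\re s=1/2}\frac{(-t)^s}{\sin\pi s}\,M(s)\,ds .
\]
Since $|(-t)^s/\sin\pi s|\le2|t|^{1/2}$, we may differentiate twice under the integral. The bounds follow, on the real segment $t<1$ by continuity.

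(c) For $d=3$ this is \eqref{eq:values}. Let $d\ge4$ and $m\ge1$. The $r$-th factor of $M(m)$ is $\prod_{h=0}^{m-1}(h+r/d)/(h+r)\le1$. For $r\le3$ it is at most its value in dimension three, and for $r=d$ it is at most $1/d$. So $dM(m)\le C^{(3)}_m27^{-m}$, and both bounds follow from the case $d=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
By Lemma~\ref{lem:estimates}(b), we have $c(1)-1\le c'(1)=O(\eta)$ and $\Lambda_d=1+O(d\eta)$.

\paragraph{Short expressions.}
Let $m<d^4$. An expression that is not prime arises by inserting one of size $l$, with $0<l<m$, into one of at most $dm$ gaps of an expression of size $m-l$. The sequence $C_m$ is log-convex because it is a moment sequence. Hence $C_lC_{m-l}\le C_{m-1}\le C_m/C_2$, where $C_2=\binom{2d}{d}/(d+1)$. So
\[
 0\le1-P_m/C_m\le dm^2/C_2=O(2^{-d}/m).
\]
Also $c(1)^{dm}\Lambda_d^\nu=1+O(d^5\eta)=1+O(2^{-d}/m)$. This settles the case, and from now on $m\ge d^4$.

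\paragraph{The contour.}
Put $Y(t)=t\,(c(t)/c(1))^d$. We look for a contour on which $|Y|>1$ except near $t=1$. In the sector $|\arg(1-t)|\le3\pi/4$ we have $|1-t\xi|\ge(1-\xi)/\sqrt2$. Therefore
\[
 |c'(t)|\le2c'(1)\qquad\text{and}\qquad|c(t)-1|\le\sqrt2\,|t|\,(c(1)-1).
\]
On the two segments $t=1+se^{\pm\I\pi/4}$ with $0\le s\le1$, the first bound and Lemma~\ref{lem:estimates}(c) give
\[
 |Y|\ge(1+0.7s)(1-0.4s)\ge1+0.02s .
\]
These segments end on the circle $|t|=2\cos(\pi/8)>1.84$. In the part of the sector inside this circle, the second bound gives $|c-1|\le0.377/d$, so $c$ has no zeros there. On the part of the circle in the sector,
\[
 |Y|\ge1.84\,(1-0.377/3)^3\,e^{-0.144}>1.05 .
\]

Near $t=1$, Lemma~\ref{lem:estimates}(b) shows that $c$ extends continuously to both sides of the cut, has no zeros, and satisfies
\begin{equation}\label{eq:Y}
 \log Y(t)=\Lambda_d\log t+O(d\eta\,|\log t|^2).
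\end{equation}
Fix a small absolute constant $\epsilon>0$. Inside the disc $|t-1|\le e^\epsilon-1$, replace the two segments by the two sides of the cut $[1,e^\epsilon]$ and by two arcs of the boundary of the disc. On these arcs $\log|Y|\ge\epsilon/2$, by \eqref{eq:Y}. So, apart from the cut, $|Y|\ge e^{c_0}$ on the whole contour, for an absolute constant $c_0\in(0,\epsilon)$.

\paragraph{The integral along the cut.}
On the upper side of the cut, write $t=e^s$ and $c(t)=|c(t)|e^{\I\vartheta}$. By Stieltjes inversion, $\varphi(s):=\im c(t)/\pi$ is the density of $-\log\xi$. With $N=dm-1$, Cauchy's formula applied to \eqref{eq:lagrange} gives
\[
 P_m\rho^mc(1)^{dm}=\int_0^\epsilon\varphi(s)\,|Y(e^s)|^{-m}\,\frac{\sin N\vartheta}{N\sin\vartheta}\,ds+O(e^{-c_0m}).
\]
The quotient of sines is an average of cosines of angles of modulus at most $N|\vartheta|$. By \eqref{eq:Y}, $\vartheta=O(\eta s^2)$. Put $u=\Lambda_dm$. Then, again by \eqref{eq:Y}, the integrand is $\varphi(s)e^{-us}(1+\Xi(s))$ with
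\[
 |\Xi(s)|\le Lms^2e^{Lms^2},\qquad L=O(d\eta).
\]
Since $d^3\eta$ is bounded, we may assume that $L\epsilon\le d^{-2}$ for all $d$. From $x^2\le e^x$ with $x=ms/d^2$ we then get $|\Xi(s)|\le Ld^4m^{-1}e^{2ms/d^2}$. By Lemma~\ref{lem:estimates}(a), the contribution of $\Xi$ is thus at most
\[
 Ld^4m^{-1}M(u-2m/d^2)=O(d^5\eta/m)\,M(u).
\]
The main term is $\int_0^\epsilon\varphi(s)e^{-us}ds=M(u)+O(e^{-\epsilon m})$.

Finally, Lemma~\ref{lem:estimates}(a) gives
\[
 M(u)=M(m)\,\Lambda_d^{-\nu}\bigl(1+O(d^4\eta/m)\bigr),\qquad
 M(u)\ge u^{-\nu}e^{-O(d^3)}\ge e^{-O(m^{3/4})}.
\]
So the terms $O(e^{-c_0m})$ are $O(2^{-d}/m)\,M(u)$. Since $d^5\eta=O(2^{-d})$ and $M(m)=C_m\rho^m$, the theorem follows.
\end{proof}

\appendix
\section{Numerical Comparison}

The appendix of \cite{W} tabulates the ratios $r_m=m^\nu\gamma_d^{-m}P^{(d)}_m$. Below we extrapolate the last two entries of each of those tables linearly in $1/m$, and compare the result with the constant of Theorem~\ref{thm:prime}. No proof depends on these data.

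\begin{center}
\begin{tabular}{cccccc}
\toprule
$d$&$m$&$r_{m/2}$&$r_m$&$2r_m-r_{m/2}$&$\kappa_d$\\
\midrule
3&16384&0.26920&0.26932&0.26944&0.26944\\
4&2048&1.32167&1.32862&1.336&1.336\\
5&2048&15.67703&15.83445&15.99&15.99\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
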